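# Arbitrary Lipschitz blow-up curves for a semilinear wave equation with a derivative nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The blow-up curve of a semilinear wave equation on the line is always 1-Lipschitz. We show that for the nonlinearity $|\partial_tu|^{p-1}\partial_tu$ with $p>2$, no further regularity holds: every bounded positive 1-Lipschitz function is the blow-up curve of a classical solution, with $C^\infty$ data when $p$ is an odd integer. For all $p>1$, we also show that every power rate faster than the ODE rate occurs. For the nonlinearity $|\partial_tu|^p$, we prove the opposite: whatever the data, the blow-up curve is $C^1$ and spacelike, and the profile is that of the ODE.

**MSC 2020 Classification:** 35L05, 35L71, 35B44, 35B65.

**Keywords:** Semilinear wave equation, derivative nonlinearity, blow-up curve, blow-up rate.

## 1 Introduction

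The subject of this paper is the Cauchy problem
$$\partial_t^2u=\partial_x^2u+F(\partial_tu),\qquad u(0)=u_0,\quad \partial_tu(0)=u_1,\tag{1.1}$$
where $u(x,t)$ is real, $(u_0,u_1)\in C^2(\mathbb R)\times C^1(\mathbb R)$, and $F$ is one of the two functions
$$g(v)=|v|^{p-1}v,\qquad f(v)=|v|^p,\qquad p>1.$$
The method of characteristics gives a unique $C^2$ solution on a maximal influence domain $\{0\le t<T(x)\}$, where either $T\equiv+\infty$ or $T$ is 1-Lipschitz (see Alinhac [1]). In the second case, we call $T$ the blow-up curve. The basic examples are functions of $t-dx$ with $|d|<1$, for which (1.1) is an ODE:
$$\partial_tu(x,t)=\Big(\frac{1-d^2}{(p-1)(T_0+dx-t)}\Big)^{\frac1{p-1}}.\tag{1.2}$$

When the nonlinearity is a power of $u$, the curve is much better than Lipschitz. Caffarelli and Friedman [3] obtained the first $C^1$ result. For $|u|^{p-1}u$, Merle and Zaag [16], [17], [18] determined the blow-up rate and proved that the curve of any solution is $C^1$ outside a set of isolated points. Conversely, blow-up surfaces can be prescribed when they are spacelike and smooth enough (see Kichenassamy and Littman [11], Killip and Vişan [12], Cazenave, Martel and Zhao [4], Kadar and Li [10]).

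The analysis of general solutions in [16]–[18] rests on a Lyapunov functional, which has no known analogue for (1.1). In his survey [21], Zaag lists the rate and the regularity of the curve among the basic questions, and singles out non-variational wave equations as a case where this strategy fails.

For (1.1), the available results concern special data. When $F=f$, Sasaki [20] proved that the curve is $C^1$ for data which are large and smooth enough, and predicted from numerical experiments that singular points appear for other smooth data. The $C^1$ result was extended to a damped equation in [2]. When $F=g$, Ishiwata and Sasaki [8] announced that some odd data produce a non-differentiable curve. For $F(v)=v^2$, Gough [7] and Liu and Raees [15] proved the stability of a family of solutions with the ODE rate; whether this behavior is generic is listed as open in [6].

Our aim is to decide what holds for arbitrary solutions. We write
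$$D_\pm=\partial_t\pm\partial_x,\qquad \Box=D_+D_-,\qquad |Du|=\max_\pm|D_\pm u|=|\partial_tu|+|\partial_xu|.$$
Here is the main result.

**Theorem 1 (Every Lipschitz curve is a blow-up curve).** *Let $F=g$, $p>2$ and $\frac1{p-1}<\gamma<\frac p2$. For any bounded 1-Lipschitz function $T:\mathbb R\to(0,\infty)$, there is a $C^2$ solution of (1.1) whose blow-up curve is $T$. If $p$ is an odd integer, this solution and its data are $C^\infty$. Moreover, there are $C,\tau_0>0$ such that for all $x_0\in\mathbb R$ and $t\ge0$ with $0<\tau=T(x_0)-t\le\tau_0$,*
$$\frac{\tau^{-\gamma}}C\le\frac1\tau\int_{|x-x_0|<\frac\tau2}|\partial_xu(x,t)|\,dx\le\sup_{|x-x_0|<\frac\tau2}|Du(x,t)|\le C\tau^{-\gamma}.\tag{1.3}$$

*Remark.* Thus a smooth solution of $\Box u=(\partial_tu)^3$ may blow up on a curve which has a dense set of corners, or contains null segments, or satisfies $|T'|=1$ almost everywhere. The solution we construct is continuous up to the curve, and its trace there is a Weierstrass function.

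For a flat curve, we can remove the restriction on $p$ and the upper bound on $\gamma$.

**Theorem 2 (Every power rate above the ODE rate occurs).** *Let $F=g$, $p>1$ and $\gamma>\frac1{p-1}$. There is a $C^2$ solution of (1.1), periodic in $x$, such that $T\equiv1$ and, for $t$ close to $1$,*
$$C^{-1}(1-t)^{-\gamma}\le\|Du(t)\|_{L^\infty}\le C(1-t)^{-\gamma}.$$
*It is $C^\infty$ if $p$ is an odd integer.*

*Remark.* Adding dummy variables, we see that neither the ODE rate nor the differentiability of the blow-up surface holds in any dimension. We do not know whether all Lipschitz curves occur when $1<p\le2$, nor whether all Lipschitz surfaces occur in higher dimensions.

Both constructions use the changes of sign of $g$. For $f$, only the behavior (1.2) is possible.

**Theorem 3 (Regularity and profile for $|\partial_tu|^p$).** *Let $F=f$, $p>1$, and let $u$ be any solution of (1.1) with $T\not\equiv+\infty$. Then $T$ is $C^1$, and for all $x\in\mathbb R$ we have $|T'(x)|<1$ and*
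$$(T(x)-t)^{\frac1{p-1}}\partial_tu(x,t)\to\Big(\frac{1-T'(x)^2}{p-1}\Big)^{\frac1{p-1}}\quad\text{as }t\to T(x).$$

*Remark.* In particular, the singular points predicted in [20] do not exist.

For Theorems 1 and 2, we solve the equation backwards from the curve. In that direction it is dissipative (see Lions and Strauss [14]). The damping is known to weaken some singularities in higher dimensions (see Joly, Métivier and Rauch [9]), but here it has to remove them completely. This raises two issues:

- The solution must be controlled down to a rough, possibly null, curve. We trap it in an invariant region, in the spirit of [5], which bounds the derivatives in terms of the solution itself.
- The solution must become smooth. We use a cascade of frequencies, as in non-uniqueness examples of the type of Pliś [19]. Each oscillation lives much longer than its wavelength, so a light ray crosses it many times. Each crossing damps the higher derivatives carried by the ray by a fixed factor.

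The paper has three further sections and an appendix:

- Section 2 gives the estimates for the time-reversed equation.
- Section 3 contains the proofs of Theorems 1 and 2.
- Section 4 contains the proof of Theorem 3.
- Appendix A constructs the invariant region.

## 2 Estimates for the time-reversed equation

A function $u$ solves (1.1) with $F=g$ if and only if $w(x,t)=u(x,-t)$ solves
$$\Box w+g(\partial_tw)=0.\tag{2.1}$$
We study this equation in two parts: first the size of $w$ and $Dw$, then the higher derivatives. A *ray* is a line with direction $D_+$ or $D_-$. Lengths and integrals along rays are taken with respect to $dt=|dx|$. We will use the inequality
$$g(v+y)-g(v)\ge2^{1-p}y^p\qquad(v\in\mathbb R,\ y\ge0).\tag{2.2}$$

### 2.1 Bounds on the solution and its gradient

**Lemma 2.1 (A maximum principle).** *Let $\Sigma\subset\mathcal K$ with $\mathcal K$ compact, and assume that both backward rays from any point of $\mathcal K$ reach $\Sigma$ without leaving $\mathcal K$. Let $z_1,z_2$ and $k_1,k_2\ge0$ be continuous on $\mathcal K$, with*
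$$D_-z_1=k_1(z_2-z_1),\qquad D_+z_2=k_2(z_1-z_2).$$
*Then any closed interval containing the values of $z_1,z_2$ on $\Sigma$ contains their values on $\mathcal K$.*

*Proof.* By integration along a ray, $z_1(X)$ is a weighted mean of values of $z_2$ on $\mathcal K$ and of one value of $z_1$ on $\Sigma$. The latter has the positive weight $e^{-\int k_1}$. The same holds with the indices exchanged. Apply this at a point where $\max(z_1,z_2)$ is largest, then at a point where $\min(z_1,z_2)$ is smallest. ∎

Since $g$ is increasing, the lemma applies to $z_1=D_+(w-\tilde w)$ and $z_2=-D_-(w-\tilde w)$ for any two $C^2$ solutions of (2.1). Therefore
$$\sup_{\mathcal K}|D(w-\tilde w)|\le\sup_\Sigma|D(w-\tilde w)|.\tag{2.3}$$
Let $S$ and $U$ be smooth, with $S$ bounded and $\|S'\|_{L^\infty}<1$. By the local theory and (2.3) with $\tilde w=0$, equation (2.1) has a unique $C^2$ solution in $\{t\ge S(x)\}$ such that $w=U$ and $\partial_tw=0$ on $\{t=S(x)\}$. We call it *the solution with data $(S,U)$*. It is $C^\infty$ if $p$ is an odd integer.

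Our estimates must depend only on the Lipschitz constant of $S$, so we use a regularized distance (see [13]).

**Lemma 2.2 (Regularized distance).** *Let $S$ be 1-Lipschitz and $h=t-S(x)$. There is a smooth function $r$ on $\{h>0\}$, equal to $t$ if $S=0$, such that*
$$\tfrac23h\le r\le2h,\qquad\tfrac23\le\partial_tr\le2,\qquad0\le D_\pm r\le4,\qquad|\nabla^2r|\le C/r,$$
*where $C$ is an absolute constant.*

*Proof.* Fix $0\le\chi\in C_c^\infty(-1,1)$ with integral $1$, and define $r$ by
$$t=\Theta(x,r):=r+\int S(x-ry/2)\chi(y)\,dy.$$
We have $\Theta(x,0)=S(x)$, $\frac12\le\partial_r\Theta\le\frac32$, $|\partial_x\Theta|\le1$ and $|\nabla^2\Theta|\le C/r$. Implicit differentiation gives the result. ∎

Given $m>0$ and $0<\theta<1$, we define three functions of $r$:
$$\mu=mr^\theta,\qquad V=\mu/r,\qquad\epsilon=(rV^{p-1})^{-1/2}.\tag{2.4}$$
Smallness of $\epsilon$ means that the velocity $V$ is far above the ODE size $r^{-1/(p-1)}$. In that regime, (2.1) behaves like the parabolic equation $g(\partial_tw)=\partial_x^2w$, and it inherits a comparison principle and a gradient bound.

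**Proposition 2.3 (Trapping).** *For $p>1$ and $0<\theta<1$, there are $\epsilon_0\in(0,1)$ and $B,C_0\ge1$ with the following property. Let $S$ be bounded and 1-Lipschitz, and let $w$ be a $C^2$ solution of (2.1) in $\{t>S(x)\}$. Let $Q(x)$ be a polynomial of degree at most $2$, and let $m>0$ and $0<r_-<r_+$ satisfy*
$$\epsilon\le\epsilon_0\quad\text{and}\quad0\le Q''\le2V^p\qquad\text{for }r\in[r_-,r_+].$$
*Let $X_0$ be a point with $r(X_0)=r_+$. Assume that at all points of its closed backward light cone where $r=r_-$,*
$$w\le Q,\qquad|D(w-Q)|\le(Q-w)^{\frac{p+1}2}r^{-\frac p2}.\tag{2.5}$$
*Then, at the point $X_0$,*
$$w<Q+B\mu,\qquad|D(w-Q)|\le C_0(Q+2B\mu-w)^{\frac{p+1}2}r^{-\frac p2}.\tag{2.6}$$

*Proof.* This is done in Appendix A. ∎

### 2.2 Oscillation and smoothing

For a function $\varphi$ on an interval $J$, let $\operatorname{dev}_J\varphi$ be its distance to the affine functions in $L^\infty(J)$. If $y\pm d\in J$, then
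$$\tfrac14|\varphi(y+d)-2\varphi(y)+\varphi(y-d)|\le\operatorname{dev}_J\varphi\le\int_J|\varphi'|.\tag{2.7}$$
Our first observation is that a solution cannot oscillate along a ray without producing damping on it.

**Lemma 2.4 (Oscillation forces damping).** *Let $w$ be a $C^2$ solution of (2.1), restricted to a ray segment parametrized by $x\in J$, with $|J|=\lambda$. Assume that on this segment, for some $M,\delta>0$,*
$$|\partial_tw|\le M,\qquad\lambda M^{p-1}\ge1,\qquad\operatorname{dev}_Jw\ge\delta\lambda M.$$
*Then $\int_J|\partial_tw|^{p-1}\ge c(\delta,p)>0$.*

*Proof.* By symmetry, we may assume that the direction is $D_+$. Put $v=\partial_tw$ and $I=\int_J|v|^{p-1}$. Along the segment, $w'=2v-D_-w$ and $(D_-w)'=-g(v)$. Hence
$$\delta\lambda M\le2\int_J|v|+\lambda\int_J|v|^p\le2\int_J|v|+\lambda MI.$$
The set where $|v|>\delta M/4$ has measure at most $(\delta M/4)^{1-p}I\le(4/\delta)^{p-1}\lambda I$. It follows that $\delta\le\frac\delta2+2(4/\delta)^{p-1}I+I$. ∎

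Next, we show that enough damping makes a limit of solutions regular, however rough the limiting data. Below, $r$ is the regularized distance associated with $S_n$, and constants do not depend on $n$.

**Proposition 2.5 (Instantaneous smoothing).** *Let $w_n$ be the solution with data $(S_n,U_n)$, where $S_n$ converges uniformly to a bounded function $S$. Assume that there are $c,r_0\in(0,1)$ and $0<\rho_n\to0$ such that:*

*(i) $|w_n|+|Dw_n|\le Cr^{-C}$ where $r\le r_0$;*

*(ii) $\|U_n\|_{C^k}+\|S_n\|_{C^k}+(1-\|S_n'\|_{L^\infty})^{-1}\le C_k\rho_n^{-C_k}$ for every $k$;*

*(iii) if $\rho_n\le r(X)\le r_0$, then each backward ray from $X$ has an initial segment on which*
$$r\ge c\,r(X)\qquad\text{and}\qquad\int|\partial_tw_n|^{p-1}\ge c\,r(X)^{-c}.$$

*Then a subsequence converges in $C^2_{loc}(\{t>S(x)\})$ to a solution of (2.1), which is $C^\infty$ if $p$ is an odd integer.*

*Proof.* We work in $\{t\le t_1\}$ with $t_1$ large and arbitrary, so that $r$ and the lengths of all rays are bounded. Put
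$$v=\partial_tw_n,\qquad a=\tfrac p2|v|^{p-1},\qquad Z_k^\pm=D_\pm^{k+1}w_n.$$
Here $k=1$, unless $p$ is an odd integer, in which case $k\ge1$ is arbitrary. Since $D_\pm v=\frac12(Z_1^\pm-g(v))$, applying $D_\pm^k$ to (2.1) gives
$$D_\mp Z_k^\pm+aZ_k^\pm=R_k^\pm.\tag{2.8}$$
We have $R_1^\pm=ag(v)$, and for $k\ge2$, $R_k^\pm$ is a polynomial in $v,Z_1^\pm,\dots,Z_{k-1}^\pm$.

**Step 1: A bound depending on $n$.** The derivative along the curve $t=S_n(x)$ is $\frac12\big((1+S_n')D_+-(1-S_n')D_-\big)$. By (2.1), (2.8) and induction, the traces of $Z_k^\pm$ on this curve are polynomials in $(1\pm S_n')^{-1}$ and in the derivatives of $U_n$ and $S_n$. Moreover, $|v|\le\|U_n'\|_{L^\infty}$ by (2.3). Since $a\ge0$, integrating (2.8) and using (ii) gives, by induction on $k$,
$$|Z_k^\pm|\le C_k\rho_n^{-C_k}.\tag{2.9}$$

**Step 2: A bound independent of $n$.** By (i) and (2.3), we have $|w_n|+|Dw_n|\le Cr^{-C}$ everywhere. We prove by induction that
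$$|Z_k^\pm|\le C_kr^{-L_k}.\tag{2.10}$$
Using the bounds of lower order and (2.9), choose $L$ such that $|R_k^\pm|\le Cr^{-L}$ and $|Z_k^\pm|\le C\rho_n^{-L}$. For $r_1\le r_0$, let $\mathcal M=\sup_{r\le r_1}r^L|Z_k^\pm|$, which is finite.

Where $r\le\rho_n$, we have $r^L|Z_k^\pm|\le C$. Where $\rho_n\le r\le r_1$, we integrate (2.8) on the segment given by (iii) and find
$$r^L|Z_k^\pm|\le c^{-L}\exp\big(-\tfrac c2r_1^{-c}\big)\mathcal M+C.$$
Fix $r_1$ so small that the coefficient of $\mathcal M$ is at most $\frac12$. Then $\mathcal M\le C$. In the region $r\ge r_1$, we obtain (2.10) by integrating (2.8) from $\{r=r_1\}$.

**Step 3: Passing to the limit.** The equation expresses mixed derivatives in $D_+$ and $D_-$ through derivatives of lower order. By (2.10), a subsequence thus converges in $C^1_{loc}$, and in $C^\infty_{loc}$ when $p$ is an odd integer.

For the other values of $p$, we must check that $Z_1^\pm$ converges locally uniformly. Let $X$ range in a compact subset of $\{t>S(x)\}$ and let $\rho>0$ be small. On the backward ray from $X$ with direction $D_\mp$, let $Y$ be the first point where $t-S(x)=c\rho/4$. For $n$ large, $[Y,X]$ contains a point where $r=\rho$, together with the segment that (iii) attaches to it.

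Now solve (2.8) on $[Y,X]$. The contribution of $Z_1^\pm(Y)$ is at most $C\rho^{-L_1}\exp(-\frac c2\rho^{-c})$. The remaining term involves only $v$ on $[Y,X]$, so it converges uniformly as $n\to\infty$. Since $\rho$ is arbitrarily small, $Z_1^\pm$ is uniformly Cauchy. ∎

## 3 Construction of the blow-up solutions

We prove Theorem 1, then Theorem 2. In both proofs, we set
$$\kappa=\frac{p+(p-1)\gamma}{p+1},\qquad\text{so that}\quad1<\kappa<(p-1)\gamma.\tag{3.1}$$
At distance $r$ from the curve, the solution will oscillate with wavelength $r^\kappa$ and slope $r^{-\gamma}$.

### 3.1 Prescribing the curve

*Proof of Theorem 1.* Let $\theta=\kappa-\gamma=\frac{p-2\gamma}{p+1}$ and $\alpha=\theta/\kappa$. Both lie in $(0,1)$. With $m=1$ in (2.4), we have
$$\epsilon=r^{\kappa-1},\qquad V^p=r^{\kappa(\alpha-2)},\qquad\mu^{\frac{p+1}2}r^{-\frac p2}=r^{-\gamma}.\tag{3.2}$$

**Step 1: The data on the curve.** Let $S=-T$, and let $S_n$ be $1-12^{-n}$ times the mollification of $S$ at scale $12^{-n}$. For $1\le n\le\infty$, put
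$$U_n(x)=c_*\sum_{j=0}^n12^{-\alpha j}\sin(12^jx).$$
Splitting the sum where $12^j|x-y|\approx1$, we see that $c_*>0$ can be fixed so that $|U_n(x)-U_n(y)|\le|x-y|^\alpha$ for all $n$. We also have, for some $c_0>0$,
$$\operatorname{dev}_JU_n\ge c_0|J|^\alpha\qquad\text{if }4\pi12^{-n}\le|J|\le1.\tag{3.3}$$
To see this, take $j\le n$ with $4\pi12^{-j}\le|J|<4\pi12^{1-j}$, and use (2.7) with $d=\pi12^{-j}$ and $\sin(12^jy)=1$. In the second difference, the term of index $j$ gives $-4c_*12^{-\alpha j}$. The later terms give $0$, and the earlier ones give at most $\frac{\pi^2}{11}c_*12^{-\alpha j}$ in absolute value.

Let $w_n$ be the solution with data $(S_n,U_n)$. Hypothesis (ii) of Proposition 2.5 holds with $\rho_n=12^{-n/\kappa}$.

**Step 2: Uniform bounds.** We show that for some $C_1\ge1$ and $r_0>0$,
$$|w_n-U_n|\le C_1r^\theta\quad\text{and}\quad|Dw_n|\le C_1r^{-\gamma}\qquad\text{where }r\le r_0.\tag{3.4}$$
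Choose $r_0$ with $r_0^{\kappa-1}\le\epsilon_0$. Let $X_0=(x_0,t_0)$ satisfy $r_+:=r(X_0)\le r_0$, and put $\ell=r_+^\kappa$ and
$$Q(x)=U_n(x_0)+2\ell^\alpha+\ell^{\alpha-2}(x-x_0)^2.$$
By (3.2), we have $Q''\le2V^p$ for $r\le r_+$. By the Hölder bound, $Q-U_n\ge\ell^\alpha$. Since $w_n$ is $C^1$ on the compact part of the backward cone of $X_0$ above $S_n$, condition (2.5) holds for $r_-$ small enough.

Proposition 2.3 then gives $w_n(X_0)\le U_n(x_0)+(2+B)r_+^\theta$. The same argument applies to $-w_n$, which proves the first bound in (3.4). Consequently $Q+2B\mu-w_n\le(4+3B)\mu$ at $X_0$. As $Q'(x_0)=0$, the second bound follows from (2.6) and (3.2). In particular, hypothesis (i) holds.

**Step 3: Damping along rays.** Fix $L\ge4\pi$ with $c_0L^\alpha\ge2C_1$, and decrease $r_0$ so that $Lr_0^{\kappa-1}\le\frac18$. Let $X$ be a point with $\rho:=r(X)\in[\rho_n,r_0]$, and consider a backward ray segment from $X$ of length $\rho/8$. On it we have $\rho/2\le r\le\rho$, hence
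$$|\partial_tw_n|\le M:=C_1(\rho/2)^{-\gamma}.$$
On any piece $J$ of length $\lambda=L\rho^\kappa$, estimates (3.3) and (3.4) give
$$\operatorname{dev}_Jw_n\ge c_0L^\alpha\rho^\theta-C_1\rho^\theta\ge C_1\rho^\theta=\frac{2^{-\gamma}}L\lambda M.$$
Furthermore, $\lambda M^{p-1}\ge1$ by (3.1). The segment contains at least $\rho/(16\lambda)$ non-overlapping pieces, and Lemma 2.4 applies to each. Hence $\int|\partial_tw_n|^{p-1}\ge c\rho^{1-\kappa}$ on the segment, which gives hypothesis (iii).

**Step 4: Conclusion.** Let $w$ be the limit given by Proposition 2.5. For $h=t-S(x)$ small, (3.4) yields
$$|w-U_\infty|\le Ch^\theta,\qquad|Dw|\le Ch^{-\gamma}.$$
On the segment $\{t=S(x_0)+\tau,\ |x-x_0|<\tau/2\}$, we have $\tau/2\le h\le3\tau/2$. If $L'$ is a large constant and $\tau$ is small, (2.7) and (3.3) show that $\int_J|\partial_xw|\ge\tau^\theta$ on each piece $J$ of length $L'\tau^\kappa$. The integral over the whole segment is therefore at least $c\tau^{1-\kappa+\theta}=c\tau^{1-\gamma}$.

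Thus $u(x,t)=w(x,-t)$ solves (1.1) in $\{0\le t<T(x)\}$, has the required regularity, and satisfies (1.3). Its gradient is unbounded near every point of the graph of $T$, so this domain is maximal. Theorem 1 is proved. ∎

### 3.2 Prescribing the rate

When $\gamma\ge p/2$, the amplitudes of the oscillations are no longer summable, and Step 2 above is not available. For a flat curve, a symmetry replaces it.

**Lemma 3.1 (Lifetime of an oscillation).** *There is $C_2=C_2(p)\ge1$ with the following property. Let $w$ be a $C^2$ solution of (2.1) for $t\ge0$, with $w(x+\pi\ell,t)=-w(x,t)$ and $\|Dw(0)\|_{L^\infty}\le M$. If $0<M'\le M$ and $\ell(M')^{p-1}\ge C_2$, then*
$$\|Dw(t)\|_{L^\infty}\le M'\qquad\text{for }t\ge C_2\tau,\quad\text{where }\tau=(M^{p-1}\ell^{p+1})^{1/p}.$$

*Proof.* By (2.3), $\|Dw(t)\|_{L^\infty}$ is nonincreasing. Since $w(t)$ vanishes in every interval of length $\pi\ell$, we have $|w|\le2\ell M$. We use Proposition 2.3 with
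$$S=0,\quad Q=3\ell M,\quad r_-=\tau,\quad r_+=L\tau,\quad\mu=\ell M(r/r_+)^{1/2}.$$
Condition (2.5) holds because $(\ell M)^{(p+1)/2}\tau^{-p/2}=M$. On $[r_-,r_+]$, we have $\epsilon\le C(L)(\ell M^{p-1})^{-1/p}$. If this is at most $\epsilon_0$, then (2.6) gives
$$\|Dw(L\tau)\|_{L^\infty}\le C_0(5+2B)^{\frac{p+1}2}L^{-\frac p2}M\le M/2,$$
once $L=L(p)$ is fixed large enough. For $C_2$ large, we may repeat this with $M/2,M/4,\dots$ until the bound is at most $M'$. The total time is at most $L\tau\sum_{i\ge0}2^{-i(p-1)/p}$. ∎

*Proof of Theorem 2.* Let $\Lambda$ be a large odd integer, and put
$$\ell_j=\Lambda^{-j},\qquad\tau_j=\ell_j^{1/\kappa},\qquad A_j=\tau_j^{-\gamma}.$$
By (3.1), we have $\tau_j^p=A_j^{p-1}\ell_j^{p+1}$ and $\ell_jA_j^{p-1}\to\infty$. We will fix $\Lambda$ first, then a large integer $j_0$.

For $j_0\le j\le n+1$, let $w_{j,n}$ be the solution with data $S=0$ and
$$U=\sum_{i=j}^nA_i\ell_i\sin(x/\ell_i).$$
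By uniqueness, it changes sign under translation by $\pi\ell_j$. We will apply Proposition 2.5 to $w_n=w_{j_0,n}$.

**Step 1: Decay of the short wavelengths.** We prove by downward induction that for $j_0<j\le n+1$,
$$|Dw_{j,n}|\le A_{j-1}/8\qquad\text{for }t\ge4C_2\tau_j.\tag{3.5}$$
This is clear for $w_{n+1,n}=0$. If it holds for $j+1$, then (2.3) gives $|Dw_{j,n}|\le2A_j$ at time $4C_2\tau_{j+1}$. For $j_0$ large, Lemma 3.1 applies from that time with $M=2A_j$ and $M'=A_{j-1}/8$. It gives the desired bound for $t\ge4C_2\tau_{j+1}+2C_2\tau_j$, and this time is at most $4C_2\tau_j$ when $\Lambda$ is large.

For $j_0\le j\le n$, put $d_j=w_{j,n}-w_{j+1,n}$. By (2.3), we have $|Dd_j|\le A_j$ and, for $\Lambda$ large, $|D(w_n-w_{j,n})|\le\sum_{i<j}A_i\le A_j/8$. With (3.5), this gives
$$|D(w_n-d_j)|\le A_j/4\quad\text{and}\quad|Dw_n|\le2A_j\qquad\text{for }t\ge4C_2\tau_{j+1}.\tag{3.6}$$
We also have $|Dw_n|\le2A_n$ at all times. Since $w_n(t)$ vanishes in each period, we deduce that for $t\le\tau_{j_0}$,
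$$|w_n|+|Dw_n|\le Ct^{-\gamma}.\tag{3.7}$$

**Step 2: Persistence of the wavelength $\ell_j$.** Let $\langle\cdot\rangle$ denote the mean over a period $2\pi\ell_j$. The energy identity for the difference $d_j$, together with (2.2), gives $\int_0^\infty\langle|\partial_td_j|^{p+1}\rangle\,dt\le CA_j^2$. By Hölder's inequality,
$$\langle|d_j(t)-d_j(0)|\rangle\le Ct^{\frac p{p+1}}A_j^{\frac2{p+1}}=C(t/\tau_j)^{\frac p{p+1}}A_j\ell_j.$$
The function $d_j(t)-d_j(0)$ is $2A_j$-Lipschitz. Hence there is $c_1=c_1(p)\in(0,1)$ such that
$$|d_j-A_j\ell_j\sin(x/\ell_j)|\le A_j\ell_j/8\qquad\text{for }t\le c_1\tau_j.\tag{3.8}$$
We now fix $\Lambda$, requiring also that $4C_2\tau_{j+1}\le c_1\tau_j/2$. Then (3.6) and (3.8) both hold in the strip $\mathcal S_j=\{c_1\tau_j/2\le t\le c_1\tau_j\}$.

Consider a ray segment or a horizontal segment in $\mathcal S_j$, parametrized by $x\in J$ with $|J|=4\pi\ell_j$. Using (2.7) with $d=\pi\ell_j$ and $\sin(y/\ell_j)=1$, we get
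$$\operatorname{dev}_Jw_n\ge\tfrac14\big(4-\tfrac12-\tfrac\pi2\big)A_j\ell_j\ge\tfrac14A_j\ell_j.\tag{3.9}$$

**Step 3: Conclusion.** For $j_0$ large, (3.9) and Lemma 2.4 with $M=2A_j$ show that $\int|\partial_tw_n|^{p-1}\ge c\tau_j^{1-\kappa}$ on any ray segment crossing $\mathcal S_j$. This is hypothesis (iii) of Proposition 2.5, with $\rho_n=c_1\tau_n$ and $r_0=c_1\tau_{j_0}$. Hypothesis (i) is (3.7), and (ii) is clear.

The limit $w$ is periodic and satisfies (3.7) and (3.9). So $|\partial_xw|$ reaches $cA_j$ on every horizontal segment of length $4\pi\ell_j$ in $\mathcal S_j$. In particular, $Dw$ is unbounded near every point of $\{t=0\}$. Since $\|Dw(t)\|_{L^\infty}$ is nonincreasing, it is at least $ct^{-\gamma}$ for small $t$. The function $u(x,t)=w(x,1-t)$ has all the stated properties. ∎

## 4 Regularity of the blow-up curve for the nonlinearity $|\partial_tu|^p$

We now prove Theorem 3. We introduce two quantities which, for the solutions (1.2), both equal $\log\frac{1-d}{1+d}$. We show that they stay bounded, and then that they have a common limit at each point of the curve.

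*Proof of Theorem 3.* Let $\mathcal D=\{0\le t<T(x)\}$ and fix $X_0=(x_0,T(x_0))$. Let $\Omega$ be the intersection of $\mathcal D$ with the closed backward cone of vertex $(x_0,T(x_0)+1)$. Constants may depend on $u$ and $x_0$. Put
$$\xi=\tfrac{t-x}4,\quad\eta=\tfrac{t+x}4,\quad\phi=\tfrac12D_+u,\quad\psi=\tfrac12D_-u,\quad v=\phi+\psi=\partial_tu,$$
and $Y_1=\partial_\eta\phi$, $Y_2=\partial_\xi\psi$. Writing $f$ and $f'$ for $f(v)$ and $f'(v)$, we have
$$\partial_\xi\phi=\partial_\eta\psi=f,\qquad\partial_\xi Y_1=f'(Y_1+f),\qquad\partial_\eta Y_2=f'(Y_2+f),\tag{4.1}$$
where the last two right-hand sides are products. Note that $\partial_\eta v=Y_1+f$ and $\partial_\xi v=Y_2+f$. Each estimate below has a symmetric version with $\xi$ and $\eta$ exchanged.

**Step 1: Almost monotonicity.** Since $f\ge0$, there is $C_3>0$ such that $\phi,\psi\ge1-C_3$ in $\Omega$. Thus $\Phi=\phi+C_3$ satisfies $1\le\Phi\le v+2C_3$.

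Let $I=\int f'\,d\xi$, integrated along the ray from $t=0$. Then $I\ge-C$, and $f$ and $f'$ are bounded where $v\le1$. Where $v\ge1$, we have $\Phi\le Cv$ and
$$f'=\frac{pf}\Phi\cdot\frac\Phi v\le p\frac{\partial_\xi\Phi}\Phi+C\frac{\partial_\xi\Phi}{\Phi^2}.$$
As $\partial_\xi\Phi\ge0$ everywhere, integration gives $I\le p\log\Phi+C$. Hence
$$e^I\le Cf\qquad\text{where }v\ge1.\tag{4.2}$$
It follows that $\partial_\xi(e^{-I}Y_1)=e^{-I}ff'\ge cf'-C$ in all of $\Omega$, so
$$Y_1\ge e^I(cI-C)\ge-C.\tag{4.3}$$
By symmetry, $\partial_\xi v\ge f-C$ and $\partial_\eta v\ge f-C$.

Fix $M\ge3$ such that both derivatives are positive where $v\ge M$. If $v\le M$ at a point, then $v$ is bounded on its backward rays. By (4.1), $Y_1$ and $Y_2$ are therefore bounded on $\{v\le M\}$.

**Step 2: The solution blows up at every point of the curve.** Where $v\ge M$, put $P_i=Y_i/f$. From (4.1),
$$\partial_\xi P_1=\partial_\eta P_2=(1-P_1P_2)f'.\tag{4.4}$$
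Since $P_2\ge-C/f$, we have $\partial_\xi P_1\le f'+CP_1$ wherever $P_1\ge0$. Moreover, $P_1$ is bounded at the first point of the ray where $v\ge M$. Gronwall's lemma and (4.2) give $P_1\le C\log v$, and the same holds for $P_2$. Hence
$$0<\partial_\xi v,\ \partial_\eta v\le Cv^p\log v\qquad\text{where }v\ge M.\tag{4.5}$$
So $(v+2C_3)^{-p}$ has a bounded gradient in $\Omega$. As $x_0$ is arbitrary, $v$ has a limit in $(-\infty,+\infty]$ at every point of the curve.

Suppose that the limit at $X_0$ is finite. Let $X_1$ be a lowest point of the curve in the closed backward cone of $X_0$. The closed backward cone of $X_1$, restricted to $t\ge0$ and without its vertex, lies in $\mathcal D$. There $v$ is bounded, because $\partial_\xi v,\partial_\eta v\ge-C$, and hence so are $\phi$ and $\psi$. The local existence time depends only on the size of $(\phi,\psi)$, so $u$ extends to a neighborhood of $X_1$. This is a contradiction, and we conclude that $v\to+\infty$ at every point of the curve.

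**Step 3: Bounds on the slope.** By (4.5), $I\ge c\log\log v-C$ where $v\ge M$. By (4.3), there is then $M_1>M$ such that $P_1,P_2>0$ where $v\ge M_1$. We take $M_1$ larger than the initial values of $v$ in $\Omega$.

On $\{v\ge M_1\}$, put $z_1=\log P_1$ and $z_2=-\log P_2$. Then (4.4) becomes
$$\partial_\xi z_1=(e^{-z_1}-e^{-z_2})f'=k_1(z_2-z_1),\qquad\partial_\eta z_2=(e^{z_1}-e^{z_2})f'=k_2(z_1-z_2),\tag{4.6}$$
with $k_1,k_2$ positive and continuous. By Step 2, the set $\Omega\cap\{v=M_1\}$ is compact. Lemma 2.1 shows that $z_1$ and $z_2$ are bounded in $\Omega\cap\{v\ge M_1\}$. In this region, $\omega=v^{1-p}$ therefore satisfies
$$-\partial_\eta\omega=(p-1)(1+P_1)\in[c,C],\qquad-\partial_\xi\omega=(p-1)(1+P_2)\in[c,C],\qquad k_i\omega\in[c,C].\tag{4.7}$$

**Step 4: Convergence.** Move the origin of $(\xi,\eta)$ to $X_0$, and let $\Omega_\delta=\mathcal D\cap\{\xi,\eta\ge-\delta\}$. For small $\delta$, (4.7) shows that $\Omega_\delta$ has diameter at most $C\delta$ and that $\omega\le C\delta$ on it. Let $\operatorname{osc}(\delta)$ be the length of the smallest closed interval containing the values of both $z_1$ and $z_2$ on $\Omega_\delta$. We will show that
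$$\operatorname{osc}(\delta/2)\le(1-c)\operatorname{osc}(3\delta).\tag{4.8}$$

We view (4.6) as a linear system with given coefficients $k_i$. After applying the same affine map to $z_1$ and $z_2$, we may assume that the interval for $\Omega_{3\delta}$ is $[0,1]$ and that the mean of $z_1$ on $[-3\delta,-2\delta]^2$ is at least $\frac12$.

By (4.7), we can fix $\nu>0$, independent of $\delta$, with the following property: for any point of $\Omega_{\delta/2}$, the part of its backward cone where $v\ge M_1$ and $\omega\le\nu\delta$ lies in $\Omega_\delta$. On $\Omega_{3\delta}\cap\{\omega\ge\nu\delta\}$, the coefficients $k_i$ are comparable to $1/\delta$. Integrating (4.6), we find on this set
$$z_1(\xi,\eta)\ge\frac c\delta\int_{-3\delta}^\xi z_2(\xi',\eta)\,d\xi',\qquad z_2(\xi,\eta)\ge\frac c\delta\int_{-3\delta}^\eta z_1(\xi,\eta')\,d\eta'.$$
Inserting the second inequality in the first gives $z_1\ge c$ on $\Omega_{2\delta}\cap\{\omega\ge\nu\delta\}$. The second then gives $z_2\ge c$ on $\Omega_\delta\cap\{\omega\ge\nu\delta\}$. Lemma 2.1, with $\Sigma\subset\{\omega=\nu\delta\}$, extends both bounds to all of $\Omega_{\delta/2}$. This proves (4.8).

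Thus $z_1$ and $z_2$ have a common limit at $X_0$. As $x_0$ is arbitrary, $P_1$ and $P_2$ extend continuously to the curve, where they are positive and $P_1P_2=1$. By (4.7), the level curves of $\omega$ have slope $(P_2-P_1)/(2+P_1+P_2)$, so they converge to $T$ in $C^1_{loc}$. Hence $T$ is $C^1$, and on the curve
$$1-(T')^2=\frac4{2+P_1+P_2}>0,\qquad-\partial_t\omega=\frac{p-1}4(2+P_1+P_2)=\frac{p-1}{1-(T')^2}.$$
Since $\omega=(\partial_tu)^{1-p}$ vanishes on the curve, the asymptotic formula follows. ∎

## Appendix A: An invariant region

Here we prove Proposition 2.3. Let
$$\delta=\frac{p-1}{2(p+1)},\qquad K=\frac{8p}\delta,\qquad q=Q''.$$
We will choose $B$ large and then $\epsilon_0$ small. Constants $C$ depend only on $p$ and $\theta$. For $\sigma\ge0$, define
$$G(r,\sigma)=K\frac{\mu+\sigma}r,\qquad N(r,\sigma)=\Big(2\int_0^\sigma\big(G(r,s)^p+q\big)\,ds\Big)^{1/2},\qquad W=B\partial_t\mu+G.$$
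We evaluate these functions at $\sigma=Q+B\mu-w$, and say that $w$ is *trapped* at a point if
$$\sigma>0\quad\text{and}\quad|D_\pm\sigma-W|<N\quad\text{for both signs}.\tag{A.1}$$

**Step 1: Estimates on $N$ and $W$.** Let $\sigma>0$, and let subscripts denote partial derivatives in $(r,\sigma)$. We have
$$G\ge KV,\qquad G_\sigma=K/r,\qquad|G_r|\le G/r,\qquad NN_\sigma=G^p+q\le2G^p.$$
By Lemma 2.2,
$$\tfrac23\theta V\le\partial_t\mu\le2V,\qquad|D\mu|\le4V,\qquad|\nabla^2\mu|\le CV/r.\tag{A.2}$$
Since $q\le2K^{-p}G^p$,
$$N^2\le\big(\tfrac2{p+1}+4K^{-p}\big)(\mu+\sigma)G^p\le(1-\delta)(\mu+\sigma)G^p.\tag{A.3}$$
This implies $NG_\sigma\le(1-\delta)GN_\sigma$ and $N_\sigma^2\ge G^p/(\mu+\sigma)\ge V^{p-1}/r$. We also have $|N_r|\le\frac p{2r}N=\frac\delta{16}NG_\sigma$. Therefore
$$WN_\sigma-NG_\sigma\ge\delta WN_\sigma,\qquad|N_rD_\pm r|\le\tfrac\delta4WN_\sigma,\qquad\tfrac1r\le\epsilon N_\sigma.\tag{A.4}$$
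Restricting the integral to $[\sigma/2,\sigma]$ gives $N^2\ge\sigma(G/2)^p$. If $\sigma\ge\mu$, then $\sigma\ge rG/(2K)$, and we obtain
$$N\ge2\sigma^{\frac{p+1}2}r^{-\frac p2}\quad\text{and}\quad G\le C\epsilon N\qquad\text{for }\sigma\ge\mu.\tag{A.5}$$

**Step 2: The flow points into the region.** Consider a point where $\sigma>0$, $|D_\pm\sigma-W|\le N$, and
$$E:=N-\iota(D_+\sigma-W)=0\qquad\text{for some }\iota\in\{-1,1\}.$$
We show that $D_-E>0$ there. The case where $D_+$ and $D_-$ are exchanged is identical.

Write $D_-\sigma=W-\iota N+2\iota y$ with $0\le y\le N$. Then $\partial_t\sigma=W+\iota y$, so $\partial_tw=-(G+\iota y)$. Equation (2.1) gives
$$\Box\sigma=-q+B\Box\mu-g(G+\iota y).$$
Using the chain rule and $NN_\sigma=g(G)+q$, we obtain
$$\begin{aligned}D_-E={}&(WN_\sigma-NG_\sigma)+N_rD_-r+\iota\mathcal R\\&+\iota\big(g(G+\iota y)-g(G)\big)+2yG_\sigma+2\iota yN_\sigma,\end{aligned}$$
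where
$$\mathcal R=BD_-\partial_t\mu+G_rD_-r+WG_\sigma-B\Box\mu.$$
By (A.2) and (A.4), $|\mathcal R|\le CW/r\le C\epsilon WN_\sigma$, which is at most $\frac\delta4WN_\sigma$ for $\epsilon_0$ small. With (2.2) and (A.4), this yields
$$D_-E\ge\tfrac\delta2WN_\sigma+2^{1-p}y^p-2yN_\sigma.$$
The right-hand side is positive if $y<\delta W/4$. If $y\ge\delta W/4$, it suffices to check that $2^{1-p}y^p\ge2yN_\sigma$. There are two cases.

- If $\sigma\le\mu$, then $yN_\sigma\le NN_\sigma\le2(2KV)^p$, while $y\ge\delta\theta BV/6$. We fix $B$ large enough for the inequality to hold.
- If $\sigma\ge\mu$, then (A.5) gives $N_\sigma\le2G^p/N\le C\epsilon G^{p-1}\le C\epsilon y^{p-1}$. The inequality holds for $\epsilon_0$ small.

**Step 3: Conclusion.** By (A.2), we have $W+B|D\mu|\le(6B+1)G$. Where (2.5) holds, $\sigma\ge\max(\mu,Q-w)$. So (A.5) gives, for $\epsilon_0$ small,
$$|D_\pm\sigma-W|\le N/2+(6B+1)G<N.$$
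Thus $w$ is trapped at these points.

Let $\mathcal K$ be the part of the closed backward cone of $X_0$ where $r\ge r_-$. It is compact, and $r\le r_+$ on it. Suppose that (A.1) fails somewhere in $\mathcal K$, and take such a point with $t$ minimal. There $r>r_-$, and (A.1) holds with non-strict inequalities.

If $\sigma=0$ at this point, then $N=0$ and $\partial_t\sigma=W>0$. So $\sigma$ is negative slightly earlier, which contradicts minimality. If $\sigma>0$, then one of the four quantities $E$ vanishes. By Step 2, it is negative slightly earlier along a ray, which again contradicts minimality.

Hence $w$ is trapped at $X_0$. This gives $w<Q+B\mu$ and
$$|D(w-Q)|\le N+(6B+1)G.$$
By (A.3) and $\epsilon\le1$, both $N$ and $G$ are at most $C(\mu+\sigma)^{\frac{p+1}2}r^{-\frac p2}$. Since $\mu+\sigma\le Q+2B\mu-w$, we obtain (2.6). ∎

## References

[1] S. Alinhac, *Blowup for nonlinear hyperbolic equations*, Birkhäuser, 1995.

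[2] A. Bchatnia, M. Hamouda, F. Kaabi, T. Sasaki and H. Zaag, Regularity and singularity of the blow-up curve for a wave equation with a derivative nonlinearity and a scale-invariant damping, arXiv:2604.03848.

[3] L. A. Caffarelli and A. Friedman, Differentiability of the blow-up curve for one dimensional nonlinear wave equations, *Arch. Rational Mech. Anal.* 91 (1985), 83–98.

[4] T. Cazenave, Y. Martel and L. Zhao, Solutions with prescribed local blow-up surface for the nonlinear wave equation, arXiv:1904.03893.

[5] K. N. Chueh, C. C. Conley and J. A. Smoller, Positively invariant regions for systems of nonlinear diffusion equations, *Indiana Univ. Math. J.* 26 (1977).

[6] M. del Pino, O. Gough and M. Musso, Stable blow-up on a sphere for a quadratic-derivative nonlinear wave equation, arXiv:2606.22282.

[7] O. Gough, Stable Type I blow-up for the one-dimensional wave equation with time-derivative nonlinearity, arXiv:2510.14815.

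[8] T. Ishiwata and T. Sasaki, The blow-up curve of solutions for semilinear wave equations with Dirichlet boundary conditions in one space dimension, *Adv. Stud. Pure Math.* 85 (2020), 359–367.

[9] J.-L. Joly, G. Métivier and J. Rauch, Nonlinear hyperbolic smoothing at a focal point, *Séminaire É.D.P., École polytechnique* (1998–1999), exposé 5.

[10] I. Kadar and W. Li, Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations, arXiv:2602.02715.

[11] S. Kichenassamy and W. Littman, Blow-up surfaces for nonlinear wave equations I, II, *Comm. Partial Differential Equations* 18 (1993).

[12] R. Killip and M. Vişan, Smooth solutions to the nonlinear wave equation can blow up on Cantor sets, arXiv:1103.5257.

[13] G. M. Lieberman, Regularized distance and its applications, *Pacific J. Math.* 117 (1985).

[14] J.-L. Lions and W. A. Strauss, Some non-linear evolution equations, *Bull. Soc. Math. France* 93 (1965).

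[15] J. Liu and F. Raees, Stable self-similar blow-up in nonlinear wave equations with quadratic time-derivative nonlinearities, arXiv:2511.13504.

[16] F. Merle and H. Zaag, Determination of the blow-up rate for the semilinear wave equation, *Amer. J. Math.* 125 (2003).

[17] F. Merle and H. Zaag, Openness of the set of non-characteristic points and regularity of the blow-up curve for the 1 D semilinear wave equation, *Comm. Math. Phys.* 282 (2008).

[18] F. Merle and H. Zaag, Isolatedness of characteristic points at blowup for a 1-dimensional semilinear wave equation, *Duke Math. J.* 161 (2012).

[19] A. Pliś, On non-uniqueness in Cauchy problem for an elliptic second order differential equation, *Bull. Acad. Polon. Sci.* 11 (1963).

[20] T. Sasaki, Regularity and singularity of the blow-up curve for a wave equation with a derivative nonlinearity, *Adv. Differential Equations* 23 (2018), 373–408.

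[21] H. Zaag, Soliton resolution at blow-up for the subconformal nonlinear wave equation, arXiv:2609.17245.
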